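\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\ketbra}[1]{\vert #1\rangle\langle #1\vert}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral gap of multi-species PVBS models]{Exact Value and Rate of Closing of the Spectral Gap\\ of multi-species PVBS models on half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Product Vacua with Boundary States (PVBS) models with any number of particle species on a half-space in $\Z^d$ with inward unit normal $m$. For all parameters, we prove that the model is gapped if and only if no species has its vector $\log\vec\lambda$ on the closed ray generated by $-m$. The gap is comparable to the square of the distance to this ray, with explicit constants that depend neither on $m$ nor on the number of species, and we determine the leading coefficient as the gap closes. We also show that the many-body gap equals the smallest one-particle gap: for almost every $m$ at all parameters, and for every $m$ near the transition. On $\Z^d$ we find the gap in closed form, which for the infinite chain confirms a conjecture of Bachmann and Nachtergaele.
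\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quantum lattice model that is gapped in the bulk can have excitations of arbitrarily low energy along a boundary. There are few models with non-commuting interactions in two or more dimensions for which one can say exactly when this happens. It is rarer still to know the size of the gap, or the exponent with which it vanishes as the boundary is turned, because general methods for bounding gaps lose too much near a transition.

The Product Vacua with Boundary States (PVBS) models are a natural place to ask these questions. Bachmann and Nachtergaele introduced them on the chain, with $n$ species of particles. They proved that the chain is gapped away from critical parameters and conjectured the exact value of the gap \cite{BN12,BN14}. Bachmann, Hamza, Nachtergaele and Young \cite{BHNY} defined the models in $d$ dimensions and found gapless edge states on a diagonal half-plane. Our starting point is the work of Bishop, Nachtergaele and Young \cite{BNY} on one species with parameters $\vec\lambda\in(0,\infty)^d$. They showed that the model on a half-space is gapped unless $\log\vec\lambda$ is zero or points along the outward normal. Their upper bound on the gap is linear in the angle $\theta$ between these two vectors, and their lower bound, obtained by the martingale method, is expressed through the gaps of auxiliary finite systems.

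Less is known for several species when $d\geq2$. Bishop \cite{B} classified the gapped two-species models on $\Z^d$. He suggested that the result should extend to half-spaces and to any number of species. Lemm and Nachtergaele \cite{LN} proved a uniform gap on tori for all $n$ and $d$ in a perturbative range of parameters. For one species, Tan, Zhang and Liao \cite[Appendix E]{TZL} recently obtained the exact gap on the square torus with $\lambda_1=\lambda_2$ by comparison with free bosons.

Here we extend the classification of \cite{BNY} to every number of species, with no restriction on the parameters or the half-space, and we make it sharp. The gap closes like $\theta^2$, and we identify the coefficient. We further prove that the gap is exactly the smallest of the $n$ one-particle gaps. This holds on $\Z^d$, on almost every half-space, and on every half-space when there is one species or the model is close to the transition. The statement resembles Aldous' identity for the interchange process \cite{CLR}, although the species here have different drifts and the proof is unrelated. We have not proved the exact identity in one remaining situation, described after Theorem \ref{thm:exact}. All of our results concern the infinite system, and we make no claim about uniform gaps in finite volumes.

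\section{Definition of the Model and Main Results}\label{sec:model}

\subsection{The multi-species PVBS Model}

Each site carries the space $\mathbb{C}^{n+1}$, with basis $\ket0$ for a vacant site and $\ket a$ for a particle of species $a=1,\dots,n$. Species $a$ has parameters $\vec\lambda_a=(\lambda_{a,1},\dots,\lambda_{a,d})\in(0,\infty)^d$. We write $u_a=\log\vec\lambda_a\in\R^d$, and set $\lambda_{0,j}=1$ and $u_0=0$. As in \cite{BHNY}, the interaction on the edge $(x,x+e_j)$ is the projection
\begin{equation}\label{interaction}
h_{x,x+e_j}=\sum_{0\leq a<b\leq n}\ketbra{\phi^j_{ab}}+\sum_{a=1}^n\ketbra{aa},
\qquad
\phi^j_{ab}=\frac{\lambda_{a,j}\ket{ab}-\lambda_{b,j}\ket{ba}}{(\lambda_{a,j}^2+\lambda_{b,j}^2)^{1/2}}.
\end{equation}
For $\Lambda\subseteq\Z^d$, the Hamiltonian $H^\Lambda$ is the sum of these terms over the edges in $\Lambda$. Our main interest is in
\[
D=\{x\in\Z^d: m\cdot x\geq0\},
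\]
where $m\in\R^d$ is a unit vector and, unless stated otherwise, $d\geq2$. We call $m\cdot x$ the \emph{height} of $x$.

A \emph{configuration} is a finitely supported map $\omega:\Lambda\to\{0,\dots,n\}$. The GNS space of the product vacuum $\Omega$ consists of the square-summable functions of configurations. The Hamiltonian conserves the number $N_a$ of particles of each species, and it is the direct sum of its restrictions to the sectors where these numbers are fixed. Each restriction is bounded and real, so quadratic forms need only be tested on real, finitely supported functions. The spectral gap is
\[
\gamma(H)=\sup\{\epsilon>0:\spec(H)\cap(0,\epsilon)=\emptyset\},
\]
with $\gamma(H)=0$ if there is no such $\epsilon$. Clearly $\gamma(H)\geq\inf\spec(H|_{\Omega^\perp})$.

For a function $\psi$ on $U\subseteq\Z^d$, the energy of one particle of species $a$ is
\begin{equation}\label{form}
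\cE_a^U(\psi)=\sum_{j=1}^d\ \sum_{x,\,x+e_j\in U}\frac{|\lambda_{a,j}\psi(x)-\psi(x+e_j)|^2}{1+\lambda_{a,j}^2}.
\end{equation}
The \emph{one-particle gap} is $\gamma_a=\inf\{\cE_a^D(\psi):\|\psi\|=1\}$.

\begin{remark}\label{rem:coordinates}
As observed in \cite{BNY} for $n=1$, reflecting the $j$th coordinate changes the signs of $m_j$ and of all $u_{a,j}$, and gives a unitarily equivalent model. Coordinates may also be permuted. We therefore assume throughout that $m_1\geq\dots\geq m_d\geq0$.
\end{remark}

\subsection{Summary of Results}

The results are stated in terms of the distance $\delta_a$ from $u_a$ to the \emph{critical ray} $\{-\rho m:\rho\geq0\}$. Explicitly,
\begin{equation}\label{delta}
\rho_a=\max(0,-m\cdot u_a),\qquad \xi_a=u_a+\rho_am,\qquad \delta_a=\|\xi_a\|.
\end{equation}
If $\theta_a$ is the angle between $u_a$ and $-m$, then $\delta_a=\|u_a\|\sin\theta_a$ for $\theta_a\leq\pi/2$, and $\delta_a=\|u_a\|$ otherwise.

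\begin{theorem}[Upper Bound]\label{thm:upper}
For all $n$, $m$ and all parameters,
\[
\gamma(H^D)\leq\min_a\gamma_a\leq\min_a\delta_a^2.
\]
\end{theorem}

\begin{theorem}[Existence of a Spectral Gap]\label{thm:lower}
For all $n$, $m$ and all parameters,
\[
\gamma(H^D)\geq\frac12\min_a\, e^{-16\sqrt d\,\|u_a\|}\,\delta_a^2 .
\]
Hence $H^D$ is gapped if and only if $\log\vec\lambda_a\neq-\|\log\vec\lambda_a\|\,m$ for every $a$.
\end{theorem}

For $n=1$, the criterion is that of \cite{BNY}, and the two bounds replace their upper bound of order $|\sin\theta|$ by the correct order $\sin^2\theta$. The next result identifies the gap itself.

\begin{theorem}[Exact Value of the Gap]\label{thm:exact}
The identity $\gamma(H^D)=\min_a\gamma_a$ holds in each of the following cases.
\begin{enumerate}
\item[(a)] The nonzero components of $m$ are linearly independent over $\mathbb{Q}$.
\item[(b)] $n=1$.
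\item[(c)] $\max_a\|u_a\|\leq K$ and $\min_a\delta_a\leq\epsilon_0$, where $K$ is arbitrary and $\epsilon_0>0$ depends only on $m$, $n$ and $K$.
\end{enumerate}
\end{theorem}

Case (a) places no condition on the species, and covers almost every $m$ as well as the coordinate half-spaces. What remains is $n\geq2$, with a rational relation among the nonzero $m_j$, away from the transition. We expect the identity there too, but we prove only the bounds of Theorems \ref{thm:upper} and \ref{thm:lower}.

The numbers $\gamma_a$ are determined by a problem in one variable. Let $\Gamma$ be the closure of the set of heights of $\Z^d$. It is either $\R$ or a discrete subgroup of $\R$, and $ds$ denotes Lebesgue or counting measure accordingly. Put $S=\Gamma\cap[0,\infty)$. For $\rho>0$, let $\mu_\rho$ be the probability measure on $S$ proportional to $e^{-2\rho s}ds$, and define a quadratic form on $\R^d$ by
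\begin{equation}\label{Q}
Q_\rho(\zeta)=\inf_\chi\sum_{j=1}^d\kappa_j\int_S\bigl(\zeta_j-\nabla_j\chi\bigr)^2d\mu_\rho,
\qquad \kappa_j=\frac1{1+e^{2\rho m_j}}.
\end{equation}
Here $\nabla_j\chi(s)=\chi(s+m_j)-\chi(s)$, and $\chi$ runs over the bounded real Borel functions on $S$. We set $Q_0(\zeta)=\frac12\|\zeta\|^2$.

\begin{theorem}[Rate of Closing]\label{thm:rate}
The one-particle gap is
\begin{equation}\label{fiber}
\gamma_a=\inf_{\|\varphi\|_{L^2(S)}=1}\ \sum_{j=1}^d\int_S\frac{|\lambda_{a,j}\varphi(s)-\varphi(s+m_j)|^2}{1+\lambda_{a,j}^2}\,ds .
\end{equation}
For fixed $m$ and $\rho\geq0$, as $u_a\to-\rho m$ with $\delta_a>0$,
\begin{equation}\label{asymptotics}
\gamma_a=(1+o(1))\,Q_\rho(\xi_a).
\end{equation}
\end{theorem}

Together with Theorem \ref{thm:exact}(c), this gives the leading behavior of the many-body gap at the transition, for every half-space and every $n$. In some cases \eqref{fiber} can be evaluated. For one species on the diagonal half-plane $x_1+x_2\geq0$ considered in \cite{BHNY}, with $\lambda_1,\lambda_2\leq1$, we find
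\begin{equation}\label{diagonal}
\gamma(H^D)=\frac{(\lambda_1-\lambda_2)^2}{2+\lambda_1^2+\lambda_2^2}.
\end{equation}
This also shows that a factor exponentially small in $\|u_a\|$ cannot be avoided in Theorem \ref{thm:lower}. Without a boundary the answer is always explicit.

\begin{theorem}[Gap in the Bulk]\label{thm:bulk}
For all $d\geq1$, $n\geq1$ and all parameters,
\[
\gamma(H^{\Z^d})=\min_{1\leq a\leq n}\ \sum_{j=1}^d\frac{(1-\lambda_{a,j})^2}{1+\lambda_{a,j}^2}.
\]
\end{theorem}

For $d=1$ this is the value conjectured in \cite{BN12}. For $n=1$ it shows that the upper bound of \cite[Theorem 2.3]{BHNY} is exact. In general, the model on $\Z^d$ is gapped if and only if no $u_a$ vanishes, as anticipated in \cite{B}.

\subsection{About the Proofs}

We work directly in infinite volume. The main observation, in Section \ref{sec:method}, is that the region above all particles but the highest is again a half-space, in which the highest particle moves alone. This reduces Theorem \ref{thm:lower} to a one-particle inequality. We prove that inequality in Section \ref{sec:existence} by a path argument of the kind used for Markov chains \cite{DS}.

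If no two sites have the same height, the reduction loses nothing. Directions with $m_j=0$ are handled by an inequality for a single edge, which also gives Theorem \ref{thm:bulk}. It is a multi-species analogue of the familiar bound on the XXZ ferromagnet by the number of domain walls; see, e.g., \cite{FS}. Case (b) of Theorem \ref{thm:exact} uses the comparison with bosons found in \cite{TZL}. These arguments are in Section \ref{sec:exact}.

For other $m$, particles at equal height can obstruct each other. In Section \ref{sec:critical} we show that near the transition they meet too rarely to matter. The form \eqref{Q}, and its description by divergence-free flows, are of the usual type for an effective conductivity \cite{JKO}. Section \ref{sec:upper} contains the upper bounds and the proof of \eqref{fiber}. It depends only on Lemma \ref{lem:upset}, so we use its results earlier. Two technical lemmas are proved in the Appendix.

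\section{Reduction to the Highest Particle}\label{sec:method}

If $x$ is vacant in $\omega$, let $\omega^{a,x}$ be the configuration obtained by adding a particle of species $a$ at $x$. By \eqref{interaction}, $\langle\Psi,H^D\Psi\rangle$ is a sum of non-negative terms. Those that come from the vectors $\phi^j_{0a}$ are the \emph{hopping terms}
\begin{equation}\label{hopping}
\frac{|\lambda_{a,j}\Psi(\omega^{a,x})-\Psi(\omega^{a,x+e_j})|^2}{1+\lambda_{a,j}^2}.
\end{equation}
There is one for each species $a$, configuration $\omega$, and edge $(x,x+e_j)$ with both ends vacant in $\omega$.

Order the sites by height, and order sites of equal height lexicographically. Let $U_\omega$ be the set of sites of $D$ that come after all occupied sites of $\omega$, so that $U_\omega=D$ if $\omega$ is empty. The last particle of a configuration in this order is called its \emph{highest} particle. Let $P_a$ project onto the configurations whose highest particle has species $a$. Then $\sum_aP_a$ is the projection onto $\Omega^\perp$.

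\begin{lemma}\label{lem:top}
Suppose that $\cE_a^{U_\omega}(\psi)\geq g_a\|\psi\|^2$ for all $a$, all $\omega$, and all finitely supported $\psi$ on $U_\omega$. Then $H^D\geq\sum_ag_aP_a$.
\end{lemma}

\begin{proof}
Given $\Psi$, define $\psi_{a,\omega}(x)=\Psi(\omega^{a,x})$ for $x\in U_\omega$. A configuration whose highest particle has species $a$ can be written in exactly one way as $\omega^{a,x}$ with $x\in U_\omega$. Thus $\sum_\omega\|\psi_{a,\omega}\|^2=\|P_a\Psi\|^2$. The summands of $\sum_{a,\omega}\cE_a^{U_\omega}(\psi_{a,\omega})$ are distinct hopping terms, and so
\[
\langle\Psi,H^D\Psi\rangle\geq\sum_{a,\omega}\cE_a^{U_\omega}(\psi_{a,\omega})\geq\sum_ag_a\|P_a\Psi\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upset}
If $U+D\subseteq U$, then $\cE_a^U(\psi)\geq\gamma_a\|\psi\|^2$ for all finitely supported $\psi$ on $U$.
\end{lemma}

\begin{proof}
Let $x_0$ be a point of least height in the support of $\psi$. The support lies in $x_0+D\subseteq U$. Dropping edges and using translation invariance, $\cE_a^U(\psi)\geq\cE_a^{x_0+D}(\psi)\geq\gamma_a\|\psi\|^2$.
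\end{proof}

Both lemmas also hold for $d=1$. If distinct sites can have equal heights, $U=U_\omega$ need not satisfy the hypothesis of Lemma \ref{lem:upset}. It always has the weaker property
\begin{equation}\label{strict}
x\in U,\quad w\in\Z^d,\quad m\cdot w>0\quad\Longrightarrow\quad x+w\in U.
\end{equation}

\section{Existence of a Spectral Gap for Any Number of Species}\label{sec:existence}

In this section we fix a species with $\delta_a>0$ and drop the index $a$.

\medskip
\textbf{The path:} Let $v=\xi/\delta$. By \eqref{delta}, $m\cdot v\geq0$ and $u\cdot v=\delta$. We build a nearest neighbor path $w_0,w_1,\dots$ as follows. At time $0$ it steps from $w_0=0$ to $w_1=e_1$. It then follows $e_1+\lceil tv\rceil$ as the time $t\geq0$ increases, where the ceiling is taken in each coordinate and simultaneous changes are made one after another. Apart from the first step, the path moves in direction $\pm e_j$ only at times $0,1/|v_j|,2/|v_j|,\dots$, at most once at each, and never if $v_j=0$.

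A site $w_k$, $k\geq1$, that is visited at time $t$ has the form $e_1+tv+r$ with $r\in[0,1]^d$. Since all $m_j\geq0$,
\begin{equation}\label{path}
m\cdot w_k\geq m_1>0,\qquad u\cdot w_k\geq t\delta-2\sqrt d\,\|u\|.
\end{equation}
The second inequality also holds for $w_0$, with $t=0$. Every coordinate is monotone after the first step, so the $w_k$ are distinct.

\begin{lemma}\label{lem:path}
Let $U$ satisfy \eqref{strict} and let $f\geq0$ be finitely supported on $U$. For $x,x+e_j\in U$ put
\begin{equation}\label{Theta}
\Theta_j(x)=\lambda_j^2f(x)-f(x+e_j).
\end{equation}
Then
\[
\|f\|_1\leq e^{4\sqrt d\,\|u\|}\sum_{j=1}^d\Bigl(4+\frac{|v_j|}{\delta}\Bigr)\frac{\|\Theta_j\|_1}{1+\lambda_j^2}.
\]
\end{lemma}

\begin{proof}
For $x\in U$ all sites $x+w_k$ lie in $U$, and
\[
f(x)=\sum_{k\geq0}\bigl[e^{-2u\cdot w_k}f(x+w_k)-e^{-2u\cdot w_{k+1}}f(x+w_{k+1})\bigr].
\]
Suppose the $k$th step is made at time $t$ along the edge $(y,y+e_j)$, in either direction. By \eqref{path}, the absolute value of the $k$th term is
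\[
\frac{e^{-2u\cdot y}+e^{-2u\cdot(y+e_j)}}{1+\lambda_j^2}\,|\Theta_j(x+y)|
\leq 2e^{4\sqrt d\,\|u\|}e^{-2t\delta}\,\frac{|\Theta_j(x+y)|}{1+\lambda_j^2}.
\]
The sum of $e^{-2t\delta}$ over the steps in direction $\pm e_j$ is at most $2+|v_j|/(2\delta)$, because $(1-e^{-z})^{-1}\leq1+1/z$ for $z>0$. Summing over $x\in U$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply the lemma to $f=\psi^2$. Let $\cE_j$ be the $j$th summand of $\cE^U(\psi)$ in \eqref{form}. Factoring the difference of squares in \eqref{Theta} and using Cauchy--Schwarz,
\[
\|\Theta_j\|_1\leq\sqrt{(1+\lambda_j^2)\cE_j}\;(1+\lambda_j)\|\psi\|\leq\sqrt2\,(1+\lambda_j^2)\sqrt{\cE_j}\,\|\psi\|.
\]
Since $\|v\|=1$, it follows that
\[
\|\psi\|\leq\sqrt2\,e^{4\sqrt d\,\|u\|}\,\delta^{-1}(1+4\sqrt d\,\delta)\,\cE^U(\psi)^{1/2}.
\]
As $\delta\leq\|u\|$, we obtain, for every $U$ satisfying \eqref{strict},
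\begin{equation}\label{hardy}
\cE^U(\psi)\geq\tfrac12e^{-16\sqrt d\,\|u\|}\,\delta^2\,\|\psi\|^2 .
\end{equation}
This is trivially true when $\delta=0$. Lemma \ref{lem:top} now gives the lower bound, and the criterion follows from it and Theorem \ref{thm:upper}.
\end{proof}

\section{The Exact Value of the Spectral Gap}\label{sec:exact}

\subsection{The bulk}

Put
\[
\beta_{a,j}=\frac{(1-\lambda_{a,j})^2}{1+\lambda_{a,j}^2}=1-\sech u_{a,j},\qquad\beta_a=\sum_{j=1}^d\beta_{a,j}.
\]

\begin{lemma}\label{lem:bulk}
For a nonempty configuration $\omega$ on $\Z^d$, let $V(\omega)=\frac12(\beta_a+\beta_b)$, where $a$ and $b$ are the species of its lexicographically first and last particles. Let $V=0$ on the empty configuration. Then $H^{\Z^d}\geq V$.
\end{lemma}

\begin{proof}
Fix a direction $j$. Let $\tau_a=\tanh u_{a,j}$ for $0\leq a\leq n$, and let $T_x$ be the operator $\sum_a\tau_a\ketbra a$ at the site $x$. We claim that
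\begin{equation}\label{edge}
h_{x,x+e_j}-\tfrac12(T_x-T_{x+e_j})\geq\tfrac12\sum_{a=1}^n\beta_{a,j}\bigl(\ketbra{a0}+\ketbra{0a}\bigr).
\end{equation}
This is clear on each vector $\ket{aa}$. For $a\neq b$ let $\Delta=u_{a,j}-u_{b,j}$, so that $\tau_a-\tau_b=(1-\tau_a\tau_b)\tanh\Delta$. On the invariant subspace spanned by $\ket{ab}$ and $\ket{ba}$, the left side of \eqref{edge} is therefore
\[
\frac12\begin{pmatrix}1+\tau_a\tau_b\tanh\Delta&-\sech\Delta\\-\sech\Delta&1-\tau_a\tau_b\tanh\Delta\end{pmatrix}.
\]
This matrix has trace $1$ and determinant $\frac14(1-\tau_a^2\tau_b^2)\tanh^2\Delta\geq0$, so it is non-negative. If $b=0$, then $\tau_b=0$ and its least eigenvalue is $\frac12\beta_{a,j}$. This proves \eqref{edge}.

Now sum over $x$ and $j$. The terms $T_x-T_{x+e_j}$ cancel on every configuration. If $x^-$ and $x^+$ are the first and last occupied sites, then all the sites $x^--e_j$ and $x^++e_j$ are vacant. The $2d$ corresponding edges are distinct, and their contribution to the right side is $V(\omega)$.
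\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
The lemma gives $\gamma(H^{\Z^d})\geq\min_a\beta_a$. For a single particle of species $a$, the Hamiltonian is the Fourier multiplier $\sum_j(1-\sech u_{a,j}\cos k_j)$. Its spectrum is an interval of positive length with left endpoint $\beta_a$, which gives the reverse inequality.
\end{proof}

\subsection{Half-spaces}

By Theorem \ref{thm:upper}, each case of Theorem \ref{thm:exact} follows once we show that $H^D\geq\min_a\gamma_a$ on $\Omega^\perp$.

\begin{proof}[Proof of Theorem \ref{thm:exact}(a)]
Suppose first that no $m_j$ vanishes. Then distinct sites have distinct heights, so $U_\omega+D\subseteq U_\omega$ for every $\omega$. Lemmas \ref{lem:top} and \ref{lem:upset} give
\begin{equation}\label{generic}
H^D\geq\sum_a\gamma_aP_a,
\end{equation}
which is sufficient.

Otherwise $D=D'\times\Z^{d''}$, where $D'$ is a half-space of dimension $d-d''\geq1$ to which \eqref{generic} applies. Let $\gamma_a'$ be its one-particle gaps, and let $\beta_a''$ be the sum of $\beta_{a,j}$ over the directions with $m_j=0$. Each such direction adds the constant $\beta_{a,j}$ in \eqref{fiber}, so $\gamma_a=\gamma_a'+\beta_a''$.

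The operator $H^D$ is the sum of the Hamiltonians of the sheets $D'\times\{z\}$ and of the fibers $\{y\}\times\Z^{d''}$. Apply \eqref{generic} to each sheet and Lemma \ref{lem:bulk} to each fiber. This bounds $H^D$ below by a sum of non-negative multiplication operators. Given a nonempty configuration, take the highest occupied fiber, and let $a$ and $b$ be the species of its first and last particles. The fiber contributes $\frac12(\beta_a''+\beta_b'')$. Each of these particles is the highest in its own sheet, so the sheets contribute at least $\max(\gamma_a',\gamma_b')$. The total is at least $\frac12(\gamma_a+\gamma_b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(b)]
This is the argument of \cite[Appendix E]{TZL}, applied to $D$. Let $\psi_\omega(x)=\Psi(\omega^{1,x})$ if $x$ is vacant in $\omega$, and $\psi_\omega(x)=0$ otherwise. In $\sum_\omega\cE_1^D(\psi_\omega)$, the edges with two vacant ends give all the hopping terms. A configuration $\sigma$ that occupies both ends of an edge in direction $j$ arises from two choices of $\omega$. It contributes $|\Psi(\sigma)|^2$ with the weights $\lambda_{1,j}^2/(1+\lambda_{1,j}^2)$ and $1/(1+\lambda_{1,j}^2)$, which add up to the term $\ketbra{11}$. Hence
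\[
\langle\Psi,H^D\Psi\rangle=\sum_\omega\cE_1^D(\psi_\omega)\geq\gamma_1\sum_\omega\|\psi_\omega\|^2=\gamma_1\langle\Psi,N_1\Psi\rangle.\qedhere
\]
\end{proof}

\section{The Spectral Gap near the Critical Direction}\label{sec:critical}

We now prove \eqref{asymptotics} and Theorem \ref{thm:exact}(c). We show that near the transition each particle of species $a$ in a low-energy state costs at least $(1-o(1))\gamma_a$.

\subsection{Extension to occupied sites}

Let $\Psi$ be a real, finitely supported unit vector with fixed particle numbers $N_1,\dots,N_n$. Write $N=\sum_aN_a$ and $E=\langle\Psi,H^D\Psi\rangle$. For a species $a$ and a configuration $\omega$, define a function on all of $D$ by
\begin{equation}\label{extension}
\psi_{a,\omega}(x)=\lambda_{a,1}^{-l}\,\Psi(\omega^{a,x+le_1}),
\end{equation}
where $l$ is the least element of $\{0,\dots,n\}$ such that $x+le_1$ is vacant in $\omega$. If there is no such $l$, set $\psi_{a,\omega}(x)=0$. Let $Z_\omega$ be the set of sites of $D$ within distance one of a particle of $\omega$. The following lemma is proved in the Appendix.

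\begin{lemma}\label{lem:extension}
Let $\max_b\|u_b\|\leq K$ and $\delta_a>0$. There is a constant $C$, depending only on $d$, $n$ and $K$, such that for all integers $L\geq1$,
\begin{gather}
N_a\leq\sum_\omega\|\psi_{a,\omega}\|^2\leq CN_a,\qquad\sum_\omega\cE_a^D(\psi_{a,\omega})\leq CE,\label{ext1}\\
\sum_\omega\sum_{x\in Z_\omega}\psi_{a,\omega}(x)^2\leq CN\Bigl(\frac{N_a}L+LE\Bigr).\label{ext2}
\end{gather}
\end{lemma}

An edge that is not contained in $Z_\omega$ has two vacant ends, so its contribution to $\cE_a^D(\psi_{a,\omega})$ is exactly a hopping term. The constant in the energy bound is thus needed only for edges within $Z_\omega$. We show next that these edges can be discarded.

\subsection{A one-particle lower bound with edges removed}

For $\rho>0$ and functions $Y,Y':S\to\R^d$, let
\[
\langle Y,Y'\rangle_\rho=\sum_j\kappa_j\int_SY_jY_j'\,d\mu_\rho,
\]
and regard $\zeta\in\R^d$ as a constant function. We call $Y$ a \emph{flow} if its extension by zero to $\Gamma$ is continuous with compact support, and if $J_j(s)=\kappa_je^{-2\rho s}Y_j(s)$ satisfies
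\begin{equation}\label{div}
\sum_{j=1}^d\bigl(J_j(s)-J_j(s-m_j)\bigr)=0\qquad\text{for all }s\in\Gamma.
\end{equation}

\begin{lemma}\label{lem:dual}
For $\rho>0$, $Q_\rho(\zeta)\leq\sup\{2\langle\zeta,Y\rangle_\rho-\langle Y,Y\rangle_\rho:Y\text{ is a flow}\}$.
\end{lemma}

The proof is in the Appendix. In the next proposition all limits are taken along a sequence whose index is suppressed. We also write $\lambda_j,\xi,\delta$ for $\lambda_{a,j},\xi_a,\delta_a$.

\begin{proposition}\label{prop:robust}
Let $u_a\to-\rho m$ with $\rho\geq0$, $\delta>0$ and $\xi/\delta\to\zeta$. For each member of the sequence, let $(\psi_\omega)$ be a finite family of real, finitely supported functions on $D$, and let $Z_\omega\subseteq D$. Assume that
\[
\sum_\omega\|\psi_\omega\|^2=1,\qquad\sum_\omega\cE_a^D(\psi_\omega)=O(\delta^2),\qquad\sum_\omega\sum_{x\in Z_\omega}\psi_\omega(x)^2\to0.
\]
Let $F$ be what remains of $\sum_\omega\cE_a^D(\psi_\omega)$ when, for each $\omega$, the edges contained in $Z_\omega$ are omitted. Then $\liminf F/\delta^2\geq Q_\rho(\zeta)$.
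\end{proposition}

\begin{proof}
Note that $\delta\to0$. Write $F=\sum_jF_j$ according to the direction of the edges. Let $f=\sum_\omega\psi_\omega^2$ and define $\Theta_j$ by \eqref{Theta}, so that
\[
\Theta_j(x)=\sum_\omega\bigl(\lambda_j\psi_\omega(x)-\psi_\omega(x+e_j)\bigr)\bigl(\lambda_j\psi_\omega(x)+\psi_\omega(x+e_j)\bigr).
\]
As a function of $(x,\omega)$, the first factor has $\ell^2$ norm $O(\delta)$. The second factor differs from $2\lambda_j\psi_\omega(x)$ by the first. Its $\ell^2$ norm on the edges contained in $Z_\omega$ is $o(1)$. Apply Cauchy--Schwarz separately to these edges and to the others. For functions $A$ on $D$ that are uniformly bounded along the sequence, this gives
\begin{equation}\label{CS}
\sum_{x\in D}|A(x)\Theta_j(x)|\leq2\lambda_j\sqrt{(1+\lambda_j^2)F_j}\,\Bigl(\sum_{x\in D}A(x)^2f(x)\Bigr)^{1/2}+o(\delta).
\end{equation}
In particular, $\|\Theta_j\|_1=O(\delta)$.

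\medskip
\textbf{Case $\rho=0$:} Here $u_a\to0$. Lemma \ref{lem:path} and \eqref{CS} with $A=1$ give
\[
1\leq\sqrt2\sum_j\frac{|v_j|\sqrt{F_j}}{\delta}+o(1)\leq\frac{\sqrt{2F}}{\delta}+o(1).
\]
Thus $\liminf F/\delta^2\geq\frac12=Q_0(\zeta)$.

\medskip
\textbf{Case $\rho>0$, distribution of the height:} Let $\nu$ be the probability measure on $S$ that is the image of $f$ under $x\mapsto m\cdot x$. We claim that $\nu\to\mu_\rho$ weakly. Uniformly over Borel sets $I\subseteq S$,
\begin{equation}\label{shift}
|\nu(I+m_j)-\lambda_j^2\,\nu(I)|\leq\|\Theta_j\|_1\to0,\qquad\text{and}\qquad\lambda_j^2\to e^{-2\rho m_j}.
\end{equation}
Iterating with $j=1$ gives $\limsup\nu([lm_1,\infty))\leq e^{-2\rho lm_1}$ for each $l$, so the sequence is tight. Let $\nu_\infty$ be a limit point.

If $\Gamma$ is discrete, \eqref{shift} shows that $e^{2\rho s}\nu_\infty$ is invariant under the shifts by $m_j$. These generate $\Gamma$, so $\nu_\infty=\mu_\rho$. If $\Gamma=\R$, testing against continuous functions with compact support in $(0,\infty)$ gives the same invariance on $(0,\infty)$. The $m_j$ generate a dense subgroup, so $e^{2\rho s}\nu_\infty$ is a multiple of Lebesgue measure on $(0,\infty)$. Taking $I=[0,\epsilon)$ in \eqref{shift} gives $\nu_\infty(\{0\})\leq e^{2\rho m_1}\nu_\infty([m_1,m_1+\epsilon])$ for every $\epsilon>0$. So there is no atom at $0$, and again $\nu_\infty=\mu_\rho$.

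\medskip
\textbf{Case $\rho>0$, testing against a flow:} Let $Y$ be a flow and put $G(x)=e^{2\rho_am\cdot x}f(x)$. Since $J_j$ vanishes at negative heights, \eqref{div} and summation by parts give
\[
\sum_j\sum_{x\in D}J_j(m\cdot x)\bigl(G(x+e_j)-G(x)\bigr)=0.
\]
Now $G(x+e_j)=e^{2\xi_j}G(x)-e^{2\rho_a(m\cdot x+m_j)}\Theta_j(x)$. With $A_j(x)=e^{2\rho_am\cdot x}J_j(m\cdot x)$, the identity becomes
\[
\sum_j(e^{2\xi_j}-1)\sum_xA_j(x)f(x)=\sum_je^{2\rho_am_j}\sum_xA_j(x)\Theta_j(x).
\]
As a function of the height, $A_j$ converges uniformly to $\kappa_jY_j$. By the weak convergence of $\nu$, the left side is $2\delta\langle\zeta,Y\rangle_\rho+o(\delta)$. On the right we use \eqref{CS}, together with $e^{2\rho_am_j}\lambda_j(1+\lambda_j^2)^{1/2}\to\kappa_j^{-1/2}$. This bounds the right side by
\[
2\sum_j\sqrt{F_j}\,\Bigl(\kappa_j\int_SY_j^2\,d\mu_\rho\Bigr)^{1/2}+o(\delta)\leq\frac F\delta+\delta\langle Y,Y\rangle_\rho+o(\delta).
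\]
Hence $\liminf F/\delta^2\geq2\langle\zeta,Y\rangle_\rho-\langle Y,Y\rangle_\rho$, and Lemma \ref{lem:dual} completes the proof.
\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of \eqref{asymptotics}]
It is enough to consider sequences along which $\xi_a/\delta_a\to\zeta$. Choose a finitely supported real unit vector $\psi$ with $\cE_a^D(\psi)\leq\gamma_a+\delta_a^3$. This energy is $O(\delta_a^2)$ by \eqref{exponential} below. Proposition \ref{prop:robust}, for this one function and with no edges removed, gives $\liminf\gamma_a/\delta_a^2\geq Q_\rho(\zeta)$. The matching upper bound is \eqref{limsup} below. Finally, $Q_\rho$ is continuous, and $Q_\rho(\zeta)>0$ by \eqref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(c)]
Fix $m$, $n$ and $K$, and suppose that no $\epsilon_0$ works. Then there is a sequence of parameters with $\max_a\|u_a\|\leq K$ and $\min_a\delta_a\to0$, and there are real, finitely supported unit vectors $\Psi\perp\Omega$ with fixed particle numbers, such that
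\[
E<\min_b\gamma_b\leq\min_b\delta_b^2.
\]
In particular all $\delta_b$ are positive, and $N\geq2$. By \eqref{ext1}, $\gamma_aN_a\leq CE$. Thus $N_a\leq C$, and by \eqref{hardy} every species that is present has $\delta_a^2=O(E)$, which tends to zero. Pass to a subsequence along which the $N_a$ are constant, and along which $u_a$ and $\xi_a/\delta_a$ converge. For each species that is present, the limit of $u_a$ lies on the critical ray.

Consider such a species $a$. The left side of \eqref{ext2} tends to zero, because $E\to0$ and $L$ is arbitrary. Also $E\leq\delta_a^2$. By \eqref{ext1}, Proposition \ref{prop:robust} therefore applies to the family $(\psi_{a,\omega})_\omega$ after normalization. Combined with \eqref{asymptotics} and $\sum_\omega\|\psi_{a,\omega}\|^2\geq N_a$, it shows that the hopping terms of species $a$ add up to at least $(1-o(1))N_a\gamma_a$. Summing over the species,
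\[
E\geq(1-o(1))\sum_aN_a\gamma_a\geq(2-o(1))\min_b\gamma_b,
\]
which is a contradiction.
\end{proof}

\section{The Upper Bound on the Spectral Gap}\label{sec:upper}

We fix a species $a$ and write $\lambda_j$ for $\lambda_{a,j}$. Let $q(\varphi)$ denote the sum of integrals in \eqref{fiber}. The proof of \eqref{fiber} is valid for all $d\geq1$.

\begin{proof}[Proof of \eqref{fiber}]
Let $\varphi\in L^2(S)$ and $B=\Z^d\cap[-L,L]^d$. For $t\in\Gamma$, let $U_t=\{x:t+m\cdot x\geq0\}$, and define $\psi_t(x)=\varphi(t+m\cdot x)\mathbf 1_B(x)$ on $U_t$. By Lemma \ref{lem:upset}, $\gamma_a\|\psi_t\|^2\leq\cE_a^{U_t}(\psi_t)$. Integrate over $t\in\Gamma$. The edges within $B$ contribute at most $|B|q(\varphi)$, and each edge with one end in $B$ contributes at most $\|\varphi\|^2$. Hence
\[
\gamma_a|B|\,\|\varphi\|^2\leq|B|\,q(\varphi)+O(L^{d-1})\|\varphi\|^2 .
\]
Letting $L\to\infty$ gives $\gamma_a\|\varphi\|^2\leq q(\varphi)$.

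Conversely, let $\psi$ be finitely supported in $D$, and extend it by zero to $\Z^d$. Choose $\epsilon>0$ so that no neighbor of its support has height in $(-\epsilon,0)$. Let $c$ be the measure of $\Gamma\cap[0,\epsilon)$, and for $s\in S$ set
\[
X_s=\{x\in\Z^d:0\leq s-m\cdot x<\epsilon\},\qquad\varphi(s)=\Bigl(\frac1c\sum_{x\in X_s}|\psi(x)|^2\Bigr)^{1/2}.
\]
Then $\|\varphi\|=\|\psi\|$. Since $X_{s+m_j}=X_s+e_j$, the triangle inequality gives
\[
|\lambda_j\varphi(s)-\varphi(s+m_j)|^2\leq\frac1c\sum_{x\in X_s}|\lambda_j\psi(x)-\psi(x+e_j)|^2.
\]
By the choice of $\epsilon$, only sites $x\in D$ contribute. Integrating over $s$ gives $q(\varphi)\leq\cE_a^D(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
A one-particle state of zero energy would be a multiple of $e^{u_a\cdot x}$. Since $d\geq2$, there is a unit vector $v\perp m$ with $u_a\cdot v\geq0$. The function $e^{u_a\cdot x}$ is bounded below on the infinitely many sites $\lceil tv\rceil\in D$, $t\geq0$, so it is not square-summable. Therefore $\gamma_a$ is either a positive point of $\spec(H^D)$, or it is zero and a limit of such points. In both cases $\gamma(H^D)\leq\gamma_a$.

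Taking $\varphi(s)$ proportional to $e^{-rs}$ in \eqref{fiber} gives, for $r>0$ and by continuity for $r=0$,
\begin{equation}\label{exponential}
\gamma_a\leq\sum_{j=1}^d\frac{(\lambda_j-e^{-rm_j})^2}{1+\lambda_j^2}\leq\|u_a+rm\|^2.
\end{equation}
The second inequality holds because $|\lambda_j-e^{-rm_j}|\leq\max(1,\lambda_j)\,|u_{a,j}+rm_j|$. With $r=\rho_a$ we get $\gamma_a\leq\delta_a^2$.
\end{proof}

\textbf{The sharp constant:} Suppose that $u_a\to-\rho m$ with $\delta_a>0$ and $\xi_a/\delta_a\to\zeta$. We show that
\begin{equation}\label{limsup}
\limsup\gamma_a/\delta_a^2\leq Q_\rho(\zeta).
\end{equation}
If $\rho=0$, the middle term of \eqref{exponential} at $r=\rho_a$ is $(\frac12+o(1))\delta_a^2$. If $\rho>0$, take $\varphi(s)=e^{-\rho_as}(1+\delta_a\chi(s))$ with $\chi$ bounded. Since $\lambda_j=e^{-\rho_am_j+\xi_{a,j}}$, we have uniformly in $s$
\[
\lambda_j\varphi(s)-\varphi(s+m_j)=\delta_a\,e^{-\rho_a(s+m_j)}\bigl(\zeta_j-\nabla_j\chi(s)+o(1)\bigr).
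\]
Moreover $e^{-2\rho_am_j}/(1+\lambda_j^2)\to\kappa_j$. So $q(\varphi)/(\delta_a^2\|\varphi\|^2)$ converges to the expression minimized in \eqref{Q}, and \eqref{limsup} follows.

\medskip
\textbf{The diagonal half-plane:} For $d=2$ and $m_1=m_2$, both integrands in \eqref{fiber} involve the same value $\varphi(s+m_1)$. Minimizing over it for each $s$ gives
\[
\gamma_a\geq\min_{t\in\R}\sum_{j=1}^2\frac{(\lambda_j-t)^2}{1+\lambda_j^2}=\frac{(\lambda_1-\lambda_2)^2}{2+\lambda_1^2+\lambda_2^2}.
\]
If $\lambda_1,\lambda_2\leq1$, the minimizing $t$ lies in $(0,1]$, and \eqref{exponential} gives equality. With Theorem \ref{thm:exact}(b), this proves \eqref{diagonal}.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:extension}]
The sites that are vacant in $\omega$ contribute exactly $N_a$ to $\sum_\omega\|\psi_{a,\omega}\|^2$. For given $\omega$, each value $\Psi(\omega^{a,z})$ is used at most $n+1$ times in \eqref{extension}, with bounded coefficients. This proves the first part of \eqref{ext1}.

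For the second part, fix an edge $(x,x+e_j)$ in $D$ and consider the connected set
\[
B=\{x+le_1,\ x+e_j+le_1:0\leq l\leq n\}\subseteq D.
\]
We recall the kernel of $H^B$ from \cite{BHNY}. By \eqref{interaction}, a vector $\Phi$ lies in it if and only if two conditions hold. First, $\Phi(\sigma)\exp(-\sum_{z\in B}u_{\sigma(z)}\cdot z)$ is unchanged when the contents of two adjacent sites are exchanged. Second, $\Phi(\sigma)=0$ whenever two particles of the same species are adjacent. As $B$ is connected, the first quantity depends only on the particle numbers, and it vanishes if a species is repeated. Thus the kernel has dimension $2^n$ for all parameters. The least positive eigenvalue of $H^B$ is therefore continuous in the parameters. Up to translation there are only $d$ sets $B$, so this eigenvalue has a positive lower bound that depends only on $d$, $n$ and $K$.

The quadratic form
\[
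\Psi\mapsto\sum_\omega|\lambda_{a,j}\psi_{a,\omega}(x)-\psi_{a,\omega}(x+e_j)|^2
\]
is that of a non-negative operator of bounded norm acting on the sites of $B$. It vanishes if $H^B\Psi=0$. Indeed, if $\omega$ has more than $n$ particles in $B$, then a species is repeated and $\Psi(\omega^{a,z})=0$ for all vacant $z\in B$. Otherwise the index $l$ in \eqref{extension} exists for both ends of the edge. In that case $\Psi(\omega^{a,z})=c_\omega e^{u_a\cdot z}$ for vacant $z\in B$, so $\psi_{a,\omega}(y)=c_\omega e^{u_a\cdot y}$ for $y=x$ and $y=x+e_j$. In both cases the summand is zero. Hence the form is at most $C\langle\Psi,H^B\Psi\rangle$. Each edge of $D$ lies in boundedly many of the sets $B$, so summing over $x$ and $j$ completes the proof of \eqref{ext1}.

For \eqref{ext2} we use the path of Section \ref{sec:existence}. Let $\psi$ be a function on $D$ and let $x\in D$. Choose $1\leq k\leq L$ with $\psi(x+w_k)^2\leq\|\psi\|^2/L$. Write $\psi(x)-e^{-u_a\cdot w_k}\psi(x+w_k)$ as a telescoping sum along the first $k$ edges of the path. By \eqref{path}, all the weights $e^{-u_a\cdot w_i}$ are bounded. Cauchy--Schwarz then gives
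\[
\psi(x)^2\leq C\bigl(\|\psi\|^2/L+L\,\cE_a^D(\psi)\bigr).
\]
Apply this to $\psi_{a,\omega}$, sum over the at most $(2d+1)N$ sites of $Z_\omega$ and over $\omega$, and use \eqref{ext1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Let $Q^R$ be the infimum in \eqref{Q} with the integrals restricted to $S\cap[0,R]$. Constants below may depend on $m$, $\rho$ and $\zeta$, but not on $R$.

We first show that $Q^R\to Q_\rho(\zeta)$ as $R\to\infty$. Clearly $Q^R\leq Q_\rho(\zeta)$. Let $\chi$ attain $Q^R$ to within $1/R$. Then $\sum_j\int_{[0,R]}(\nabla_j\chi)^2d\mu_\rho\leq C$. For large $R$ there is thus an integer $r\in[R/2,R-1]$ with
\[
\sum_j\int_{[r,r+1)}(\nabla_j\chi)^2d\mu_\rho\leq C/R.
\]
Let $\tilde\chi$ agree with $\chi$ below $r+m_1$ and be $m_1$-periodic on $S\cap[r,\infty)$. Recall that $m_j\leq m_1\leq1$. For $s<r$ we have $\nabla_j\tilde\chi(s)=\nabla_j\chi(s)$. For $s\in[r,r+m_1)$, either the same holds, or
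\[
\nabla_j\tilde\chi(s)=\nabla_j\chi(s)-\nabla_1\chi(s+m_j-m_1)\quad\text{with}\quad s+m_j-m_1\in[r,r+m_1).
\]
The function $\nabla_j\tilde\chi$ is $m_1$-periodic from $r$ on, and $\mu_\rho$ decays exponentially. Hence $\int_{[r,\infty)}(\nabla_j\tilde\chi)^2d\mu_\rho\leq C/R$. Using $\tilde\chi$ in \eqref{Q} gives $Q_\rho(\zeta)\leq Q^R+C/R+Ce^{-\rho R}$, as required.

Now fix $R$, and consider the square-integrable $\R^d$-valued functions on $S\cap[0,R]$ with the inner product $\langle\cdot,\cdot\rangle_\rho$. Let $Y$ be the component of $\zeta$ orthogonal to all $(\nabla_1\chi,\dots,\nabla_d\chi)$, and extend it by zero to $\Gamma$. Then $\langle\zeta,Y\rangle_\rho=\langle Y,Y\rangle_\rho=Q^R$. Orthogonality says that $\sum_j\int J_j\nabla_j\chi\,ds=0$ for all bounded $\chi$, so \eqref{div} holds almost everywhere.

If $\Gamma$ is discrete, $Y$ is already a flow. If $\Gamma=\R$, convolve the $J_j$ with a continuous probability density supported in $[0,\epsilon]$. The results are continuous, have compact support in $[0,\infty)$, and satisfy \eqref{div} everywhere. They define flows that converge to $Y$ in norm as $\epsilon\to0$. In both cases the supremum in the lemma is at least $Q^R$. Letting $R\to\infty$ finishes the proof.
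\end{proof}

\end{document}
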